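# How far can parallelism accelerate the variational quantum eigensolver?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Running circuits side by side on one chip can shorten the variational quantum eigensolver (VQE), but the optimiser must still wait for the device between rounds. In this paper we determine how many rounds are needed. For a circuit with $m$ parameters, we give an optimiser that descends to a point with gradient norm at most $\varepsilon$ in $O(\sqrt m/\varepsilon)$ rounds of $O(m^2\varepsilon^{-2}\log(m/\varepsilon))$ shots, where gradient descent guarantees $O(m/\varepsilon^2)$ rounds. With $p$ shots per round, and $p$ between a fixed polynomial in $m/\varepsilon$ and an exponential in $m$, we prove that the optimal number of rounds for a black-box optimiser is $\Theta(1+\sqrt m/(\varepsilon\log p))$. We also show how to map a whole region of the energy landscape in one round, and how to include low-fidelity qubits without losing accuracy under depolarising noise.

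---

A quantum processor may hold many more qubits than any circuit it can run reliably. Multi-programming uses the spare qubits to run several circuits at once [1–3]. Mineh and Montanaro [1] applied it to VQE for the two-site Hubbard model, and measured speedups of $18\times$ for mapping the landscape and more than $8\times$ for optimisation. The gain depended strongly on the optimiser, and accuracy fell as poorer qubit pairs were added. How the gain extends to many parameters was left open.

Several lines of work bear on this question. Distributed VQE schemes have convergence guarantees of stochastic-gradient type [4], and optimisers have been designed with latency in mind [5]. Local classical models of the landscape allow several steps per call to the device [6, 7]. The general guarantee of Lerch et al. [7] for such models has polynomial cost when the error is constant. In classical optimisation, Taylor models of fixed order $k$ need $O(\varepsilon^{-1-1/k})$ rounds [8]. Zhou et al. [9] proved that parallel queries cannot improve this exponent in high dimension if only the $k$th derivative is assumed Lipschitz.

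Here we use the fact that VQE landscapes contain only bounded frequencies. This lets us beat every fixed-order rate with a nearly quadratic number of shots per round, and we prove that no black-box method does better. The first two rows below are the known bounds, specialised to VQE using Eq. (1).

| Method | Rounds | Cost per round |
|---|---|---|
| Gradient descent | $O(m/\varepsilon^2)$ | one gradient |
| Order-$k$ model [8] | $O((\sqrt m/\varepsilon)^{1+1/k})$ | $O(m^k)$ derivatives |
| Theorem 1 | $O(\sqrt m/\varepsilon)$ | $O(m^2\varepsilon^{-2}\log(m/\varepsilon))$ shots |
| Optimum, large $p$ (Corollary 3) | $\Theta(1+\sqrt m/(\varepsilon\log p))$ | $p$ shots |

Section I defines the model. Section II A shows how to reuse one batch of shots across a region, Section II B gives the optimiser, and Section II C proves the matching lower bound. Section III discusses the scope of the results, all of which are analytical.

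## I. Setting up the problem

Let $f(\theta)$, $\theta\in\mathbb R^m$, be the energy of a parameterised circuit. The parameter $\theta_j$ enters through gates $e^{-i\theta_jJ}$, and we scale it so that the spectral widths of these generators $J$ sum to at most 1. The rest of the circuit consists of arbitrary fixed channels. This covers Pauli rotations and the Hamiltonian variational ansatz. It implies that $f$ is a finite linear combination of functions $e^{i\omega\cdot\theta}$ with $\omega\in[-1,1]^m$.

A *shot* at $\theta$ returns an independent random variable $Y\in[-1,1]$ with mean $f(\theta)$, so $|f|\le1$. For example, one can normalise the Pauli coefficients of the Hamiltonian and measure a randomly chosen term.

We write $|\cdot|$ for the Euclidean norm. Bernstein's inequality states that $\sup|g'|\le B\sup|g|$ for a bounded function $g$ with frequencies in $[-B,B]$. Hence, for every unit vector $u$,

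$$|\partial_u^kf|\le\|u\|_1^k\le m^{k/2}.\tag{1}$$

In one *round*, the optimiser submits up to $p$ parameter vectors and then receives one shot at each. It learns about $f$ in no other way. Given $\theta_0$ and $0<\varepsilon\le1/2$, it must output $\hat\theta$ such that

$$|\nabla f(\hat\theta)|\le\varepsilon,\qquad f(\hat\theta)\le f(\theta_0).\tag{2}$$

The second condition prevents it from abandoning a good starting point for a barren plateau. Let $R^*(m,\varepsilon,p)$ be the least number of rounds that achieves (2) with probability at least $2/3$ on every instance. Throughout, $c$ and $C$ denote positive universal constants, whose values may change between occurrences.

## II. Theoretical results

### A. Exploring the landscape in one round

We run the circuit at randomly shifted parameters, and decide only afterwards where to estimate the energy. The idea of reweighting queries throughout a ball comes from the ReSQue estimator of Carmon et al. [10], which treats Gaussian smoothings of convex functions. Santos et al. [11] reweight samples of quasi-probability decompositions, and Banchi et al. [12] study randomised shift rules. The estimator below is unbiased for the unsmoothed energy, with variance independent of $m$.

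Fix $L\in[1,m]$, and put $q=L/(2m)$ and $r=L/(4\sqrt m)$. Draw $X\in\mathbb R^m$ with independent coordinates. Each is zero with probability $1-q$, and otherwise has density $1/(\pi(1+x^2))$. Using the de la Vallée Poussin kernel $V(x)=(\cos x-\cos2x)/(\pi x^2)$, define

$$W(X,z)=\prod_{j=1}^m w(X_j,z_j),\qquad 
w(x,\zeta)=\begin{cases}(1-q)^{-1},&x=0,\\ \pi(1+x^2)\,[V(x-\zeta)-V(x)]/q,&x\ne0.\end{cases}$$

Only the shifted coordinates, $L/2$ of them on average, contribute any dependence on $z$. Below, $\nabla W$ is the gradient in $z$.

**Lemma 1.** *Let $Y$ be a shot at $\theta+X$. For all $z$,*

$$\mathbb E\,[YW(X,z)]=f(\theta+z),\qquad \mathbb E\,[Y\nabla W(X,z)]=\nabla f(\theta+z).$$

*For $|z|,|z'|\le r$, and with $A=e^{10L}$,*

$$\mathbb E\,W^2\le e^{2L},\qquad \mathbb E|\nabla W|^2\le2^6Am^2,\qquad \mathbb E|\nabla W(X,z)-\nabla W(X,z')|^2\le2^{12}Am^3|z-z'|^2.$$

*Proof.* The Fourier transform of $V$ is the trapezoid $\chi(\omega)=(2-|\omega|)_+-(1-|\omega|)_+$. For complex $\zeta$, the transform of $V(\cdot-\zeta)-V$ is therefore $D(\omega)=\chi(\omega)(e^{i\omega\zeta}-1)$. For $|\omega|\le1$ this gives

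$$\mathbb E[w(X_j,\zeta)e^{i\omega X_j}]=1+D(\omega)=e^{i\omega\zeta}.$$

Multiplying over $j$ and summing over the frequencies of $f$ proves the first identity. The function $w$ is entire in $\zeta$, and bounded in $x$ locally uniformly in $\zeta$. We may thus differentiate under the expectation to obtain the second.

Next, $|D|\le|\omega|\chi|\zeta|e^{2|\operatorname{Im}\zeta|}$ and $|D'|\le(|\omega\chi'|+\chi)|\zeta|e^{2|\operatorname{Im}\zeta|}$. Plancherel's theorem gives

$$\mathbb E|w|^2=\frac1{1-q}+\frac1{2q}\int(|D|^2+|D'|^2)\,d\omega\le1+2q+\frac{6|\zeta|^2e^{4|\operatorname{Im}\zeta|}}q .$$

Consequently,

$$\mathbb E|W(X,z)|^2\le\exp\!\big(L+12\,e^{4\max_j|\operatorname{Im}z_j|}\,m|z|^2/L\big).\tag{3}$$

For real $|z|\le r$ this is at most $e^{2L}$.

Now take real unit vectors $u,v$ and complex numbers with $|\zeta_1|,|\zeta_2|\le1/(8\sqrt m)$. At $z+\zeta_1u+\zeta_2v$, the bound (3) is at most $A$. Cauchy's formula and Minkowski's inequality give $\mathbb E|\partial_uW|^2\le2^6Am$ and $\mathbb E|\partial_u\partial_vW|^2\le2^{12}Am^2$. Sum over the $m$ coordinate directions $u$, and integrate the second bound along the segment from $z$ to $z'$. ∎

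**Corollary 1.** *With probability $1-\beta$, one round of $O(e^{2L}\varepsilon^{-2}\log(M/\beta))$ shots gives the energies at any $M$ prescribed points within distance $r$ of $\theta$, to error $\varepsilon$. One round of $O(e^{2L}\varepsilon^{-2}[m\log(L/\varepsilon)+\log(1/\beta)])$ shots does so at every point of this ball simultaneously.*

*Proof.* For the first claim, apply the median-of-means estimator to $YW$ at each point and take a union bound. For the second, round $z$ towards zero on a grid of spacing $\varepsilon/(2m)$. By (1), this changes $f$ by at most $\varepsilon/2$. The ball lies in $\{\|z\|_1\le L/4\}$, so it contains at most $(CL/\varepsilon)^m$ grid points. Apply the first claim to these. ∎

At fixed $L$, a heatmap of $M$ points in the ball thus costs only $O(\log M)$ times as much as one point. The ball contains the hypercube of width $O(1/m)$ on which [7] gives its general worst-case guarantee, and our cost is polynomial in $1/\varepsilon$. We do not address the larger, average-case patches of [7].

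### B. Performance of the parallel optimiser

**Theorem 1.** *For $L\in[1,m]$ and $\beta\in(0,1/3]$, there is an optimiser that achieves (2) with probability $1-\beta$ in at most $1+32\sqrt m/(L\varepsilon)$ rounds, each containing at most*

$$p_L=Ce^{12L}\,m^2\varepsilon^{-2}\log\frac m{\varepsilon\beta}$$

*shots.*

Within a round we perform normalised gradient descent offline. We track the gradient with the recursive estimator of SARAH and SPIDER [13], which has also been used for sequential VQE [14]. Its reliability is boosted by the median rule of Nemirovski and Yudin [15]. Set

$$T=\lceil2mr/\varepsilon\rceil,\quad\eta=r/T,\quad\rho=\varepsilon/12,\quad b_0=\lceil2^{11}Am^2/\rho^2\rceil,\quad b_1=\lceil2^{17}Am^3r\eta/\rho^2\rceil .$$

Let $R=1+\lfloor8/(r\varepsilon)\rfloor$, and let $k$ be the least even integer with $k\ge\log_2(RT/\beta)$. We run at most $R$ rounds. A round starting at $\theta$ proceeds as follows.

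1. Take $k(b_0+(T-1)b_1)$ shots at independent points $\theta+X$. This is the only use of the device. Set $z_0=0$.
2. For $t=0,\dots,T-1$, do the following.
   - Update $k$ estimates $g_t^1,\dots,g_t^k$, each with its own unused shots. The estimate $g_0^l$ is the mean of $Y\nabla W(X,0)$ over $b_0$ shots. For $t\ge1$, the increment $g_t^l-g_{t-1}^l$ is the mean of $Y[\nabla W(X,z_t)-\nabla W(X,z_{t-1})]$ over $b_1$ shots.
   - Choose an estimate $v_t$ that lies within $2\rho$ of more than half of the $k$ estimates. Abort if there is none.
   - If $|v_t|\le3\varepsilon/4$, output $\theta+z_t$. Otherwise set $z_{t+1}=z_t-\eta v_t/|v_t|$.
3. Replace $\theta$ by $\theta+z_T$.

*Proof of Theorem 1.* Condition on the start of a round. All iterates satisfy $|z_t|\le r$. The distribution of a shot does not depend on the iterates, so we may regard it as revealed only when it is used.

By Lemma 1, each error $e_t^l=g_t^l-\nabla f(\theta+z_t)$ is a martingale, which we freeze if the algorithm stops. Its increments are conditionally independent across $l$. Their conditional variances have deterministic bounds with partial sums

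$$s_t=2^6Am^2/b_0+2^{12}Am^3\eta^2t/b_1\le s:=\rho^2/16 .$$

It follows that, for any set $S$ of indices, $\prod_{l\in S}(|e_t^l|^2+s-s_t)$ is a nonnegative supermartingale with expectation at most $s^{|S|}$. By Markov's inequality, all errors in $S$ exceed $\rho$ at step $t$ with probability at most $16^{-|S|}$. Hence at least half of the $k$ errors exceed $\rho$ with probability at most $2^k16^{-k/2}=2^{-k}$.

Take a union bound over the at most $RT$ steps. With probability $1-\beta$, a majority of the estimates is accurate to $\rho$ at every step. Then $v_t$ exists and is within $2\rho$ of an accurate estimate, so

$$|v_t-\nabla f(\theta+z_t)|\le3\rho=\varepsilon/4 .$$

On this event any output has gradient norm at most $\varepsilon$. By (1) and $\eta\le\varepsilon/(2m)$, every step lowers the energy by at least

$$\eta(|v_t|-\varepsilon/4)-m\eta^2/2\ge\eta\varepsilon/4 .$$

The output therefore satisfies (2). A completed round lowers the energy by at least $r\varepsilon/4$. Since $|f|\le1$, at most $8/(r\varepsilon)=32\sqrt m/(L\varepsilon)$ rounds can be completed.

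Finally, $b_0+Tb_1=O(AL^2m^2/\varepsilon^2)$, $L^2\le e^{2L}$ and $k=O(\log(m/(\varepsilon\beta)))$. This gives the shot count. ∎

We now account for latency and unequal qubit quality. Divide the chip into regions, each of which gives one independent shot per *execution*. Suppose that shots from region $a$ have mean $\lambda_af+o_a$, as they do under global depolarising noise on that region. The contrasts $\lambda_a\in(0,1]$ are known, but the offsets $o_a$ need not be. Put $Q=\sum_a\lambda_a^2$, and let a round with $E$ executions take device time $t_0+t_1E$.

**Corollary 2.** *Theorem 1 holds for the noiseless energy $f$ with $\lceil2p_L/Q\rceil$ executions per round. For $L=1$ and $\beta=1/3$, the total device time is*

$$O\!\left(\frac{\sqrt m}{\varepsilon}\left[t_0+t_1+\frac{t_1m^2\log(m/\varepsilon)}{Q\,\varepsilon^2}\right]\right).$$

*Proof.* Replace each batch of size $b$ by a set of shots with $b\le\sum\lambda^2<b+1\le2b$. Greedy allocation fits all batches into the stated number of executions. Replace each batch mean by the weighted mean with coefficients $\lambda/\sum\lambda^2$. The offsets cancel, because $\mathbb EW=1$ implies $\mathbb E\nabla W=0$. The means are thus unchanged, and the variance bounds have $\sum\lambda^2\ge b$ in place of $b$. ∎

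Compared with one perfect region, each round is faster by a factor $\Omega(Q)$ as long as $Q\le t_1p_1/(t_0+t_1)$. Adding a poor region can only increase $Q$, and leaves the accuracy guarantee unchanged.

### C. The limit of parallel speedup

**Theorem 2.** *If $m\ge C\log(pm/\varepsilon)$, then*

$$R^*(m,\varepsilon,p)\ge\frac{c\sqrt m}{\varepsilon\log(pm/\varepsilon)}-2 .$$

*This holds even if each parameter controls just one single-qubit rotation and the optimiser knows these gates.*

Hiding a random path is the classical approach to local-search lower bounds [16], and flat landscapes with one hidden well have been used for quantum circuits [17]. Our additional task is to build a long winding valley from a bounded observable, without creating stationary points along it. We use a *key* register, which follows a random walk, and a *clock* register, which activates the steps of the walk in turn.

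Let $n=\lceil C\log(pm/\varepsilon)\rceil$, let $N$ be an integer with $2\le N\le m/\varepsilon$, and put $\tau=1/(1000N)$. We call a quantity *negligible*, and write it as $\nu$, if its magnitude is at most $C'N^{C'}e^{-c'n}$ for universal constants $c',C'>0$. Taking $C$ large makes $p|\nu|$ smaller than any fixed multiple of $\tau/\sqrt n$.

For $z\in\mathbb R^n$, define

$$|\psi(z)\rangle=\bigotimes_i\Big(\cos\tfrac{z_i}2|0\rangle+\sin\tfrac{z_i}2|1\rangle\Big),\qquad F(z)=\prod_i\cos^2\tfrac{z_i}2,\qquad Z=\int_{-\pi}^{\pi}\cos^{2n}\tfrac u2\,du .$$

Then $|\langle\psi(z)|\psi(a)\rangle|^2=F(z-a)$. On $[-\pi,\pi]$ we have $1-u^2/4\le\cos^2(u/2)\le e^{-u^2/4}$, which gives $8/(3\sqrt n)\le Z\le2\sqrt{\pi/n}$.

Draw $d_0,\dots,d_{N-1}$ independently and uniformly from $\{\pm1\}^n$. Set $c_0=0$ and $c_{t+1}=c_t+\frac\pi2d_t$. With $\mathbf 1=(1,\dots,1)$ and indices $0\le j\le2N$, define

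$$\begin{aligned}
P_{2t}(y)&=F(y-c_t),\\
P_{2t+1}(y)&=\tau F(y-c_{t+1})+\frac1Z\int_{-3\pi/4}^{3\pi/4}(1-\tau|u|)\,F(y-c_{t+1}-ud_t)\,du,\\
K_j(x)&=\frac1Z\int_{j\pi/2}^{(j+1)\pi/2}e^{\tau(s+4j)}F(x-s\mathbf 1)\,ds,\\
G(x,y)&=\sum_{j=0}^{2N}K_j(x)P_j(y).
\end{aligned}$$

Even phases hold the key $y$ at a corner of the walk. Odd phases let it slide towards the next corner. The factor $e^{\tau(s+4j)}\in[1,1.02]$ drives the clock $x$ forwards.

Replacing each $F(\cdot-a)$ by $|\psi(a)\rangle\langle\psi(a)|$ gives an operator $H\ge0$ on $2n$ qubits whose expectation in $|\psi(x)\rangle|\psi(y)\rangle$ is $G(x,y)$. Also, $P_j(y)=\int F(y-a)\,d\mu_j(a)$ for a positive measure $\mu_j$ of mass at most $2\sqrt n$. Parametrising the points of $\mu_j$ by $u$, we have the following property.

> $(*)$ For $j\le2l$, the points of $\mu_j$ depend only on $d_0,\dots,d_{l-1}$. For $j\ge2l+2$, each point equals $\frac\pi2d_l$ plus a vector that does not depend on $d_l$.

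**Lemma 2.** *With probability $1-\nu$ over the walk, $\|H\|\le9$ and the following holds for all $x,y$. If $G(x,y)\ge0.95$ and $P_{2N-1}(y),P_{2N}(y)<0.9$, then $|\nabla G(x,y)|\ge\tau/(2000\sqrt n)$.*

The proof is in the Appendix.

*Proof of Theorem 2.* Apply $B=\lfloor m/(2n)\rfloor\ge m/(4n)$ consecutive $R_Y$ rotations to each of the $2n$ qubits, so that each coordinate of $(x,y)$ is a sum of $B$ parameters. Any remaining parameters act on an unmeasured qubit. Let $f=-G/9$, and let a shot be the $\pm1$ outcome of the measurement $\{(I\mp H/9)/2\}$. Then $|\nabla f|=\sqrt B\,|\nabla G|/9$.

Choose $N=\lfloor c\sqrt m/(n\varepsilon)\rfloor$, with $c$ small enough that the bound in Lemma 2 implies $|\nabla f|>\varepsilon$. If $N<2$, there is nothing to prove. Start at $x=\frac\pi4\mathbf 1$, $y=0$, where $G\ge K_0P_0\ge1-\nu$. On the event of Lemma 2, any output satisfying (2) has

$$\max\{P_{2N-1}(y),P_{2N}(y)\}\ge0.9 .\tag{4}$$

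Consider an optimiser that uses at most $N-2$ rounds. Generate each shot by comparing a fresh uniform variable in $[0,1]$ with $(1+f)/2$. Using the same variables, run a *truncated* process whose round $i=1,2,\dots$ keeps only the terms $j\le2i-1$ of $G$.

The answers in round $i$ of the truncated process involve only $d_0,\dots,d_{i-1}$. Its queries in round $i$ are therefore independent of $d_{i-1}$, even when we condition on all the other steps. For every fixed $z$,

$$\mathbb E_d\,F\big(z+\tfrac\pi2d\big)=2^{-n}.$$

By $(*)$, each omitted $P_j$, $j\ge2i$, has expectation at most $2\sqrt n\,2^{-n}$ at each such query. Moreover $K_j\le1.02$, by fact (c) of the Appendix. A union bound over all shots shows that the real and truncated processes differ with probability $O(pN^2\sqrt n\,2^{-n})$.

The output of the truncated process is likewise independent of $d_{N-2}$. By $(*)$ and Markov's inequality, it satisfies (4) with negligible probability. Averaged over the walks allowed by Lemma 2, the success probability is thus below $1/3$. Hence $R^*\ge N-1$. ∎

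**Corollary 3.** *For $(Cm/\varepsilon)^3\le p\le e^{m/C}$,*

$$R^*(m,\varepsilon,p)=\Theta\!\left(1+\frac{\sqrt m}{\varepsilon\log p}\right).$$

*Proof.* For the upper bound, use Theorem 1 with $L=(\log p)/72$ and $\beta=1/3$. Then $L\in[1,m]$ and $p_L\le p$. For the lower bound, use Theorem 2 and $\log(pm/\varepsilon)\le2\log p$. At least one round is needed, since no point has gradient at most $1/2$ for both $\sin\theta_1$ and $\cos\theta_1$. ∎

## III. Conclusion

We have determined, up to constant factors, how many rounds highly parallel VQE needs in the worst case. Our optimiser's speedup is linear in the effective number of regions until latency dominates, and its round count is the square root of the gradient-descent guarantee. Beyond polynomial width, further parallelism saves only a factor $\log p$, whichever black-box optimiser is used.

These are asymptotic results with large constants. They do not establish a better measured speedup on the two-parameter instance of [1]. The time model omits classical processing and the cost of loading a separate parameter vector for each shot. Corollary 2 does not cover general crosstalk, and we make no optimality claim for small $p$.

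The hard instances have redundant parameters and a nonlocal observable. An optimiser that exploits a known local Hamiltonian may therefore need fewer rounds, and it would be useful to know whether this happens for the Hubbard model.

## Appendix: Proof of Lemma 2

### 1. Four facts about product states

**(a) Derivatives.** *If $\mathcal B\ge0$ and $E(z)=\langle\psi(z)|\mathcal B|\psi(z)\rangle$, then $|\nabla E|\le\sqrt{\|\mathcal B\|E}$ and $\|\nabla^2E\|\le2\|\mathcal B\|$.*

Motion along a unit vector $v$ is generated by $\frac12\sum_iv_i\sigma^y_i$. In these states the $\sigma_i^y$ are independent unbiased signs, so $\|\psi'\|=1/2$ and $\|\psi''\|\le\sqrt3/4$. Both bounds follow from Cauchy–Schwarz, on any number of qubits.

**(b) Overlaps.** *With $\Gamma(z)=\prod_i\frac12(1+|\cos\frac{z_i}2|)\le1$, we have $|\langle\psi(a)|\psi(a')\rangle|\le\Gamma(a-a')$ and $F(z-a)F(z-a')\le\Gamma(a-a')^2$.*

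The first bound is immediate. The second follows from the product-to-sum formula for cosines.

**(c) Lines.** *For $d\in\{\pm1\}^n$, let $S(z)=Z^{-1}\int_{-\pi}^\pi F(z-ud)\,du$. Then $S\le1$, and the corresponding operator has norm at most 2. If $S(z)\ge0.9$ or $F(z)\ge0.9$, then $z\equiv u_0d+\xi\pmod{2\pi}$ for some $u_0$ and $\xi$ with $\xi\cdot d=0$ and $|\xi|\le3/2$.*

The Schur test bounds the norm by $Z^{-1}\int_{-\pi}^\pi\cos^n(u/2)\,du\le Z^{-1}\sqrt{8\pi/n}<2$.

For the rest, take $d=\mathbf 1$ by symmetry and write $n^{-1}\sum_ie^{iz_i}=\varrho e^{iu_1}$. The AM–GM inequality gives

$$S(z)\le\frac1Z\int_{-\pi}^\pi\Big(\frac{1+\varrho\cos u}2\Big)^ndu .$$

The right side is a polynomial in $\varrho$ with nonnegative coefficients and value 1 at $\varrho=1$. Hence $S\le1$.

Where $\cos u\ge1/2$, we have $1+\varrho\cos u\le(1+\cos u)(1-(1-\varrho)/3)$. Elsewhere the integrand is at most $(3/4)^n$. Thus $S\le e^{-n(1-\varrho)/3}+\nu$, and $S\ge0.9$ forces

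$$\sum_i(1-\cos(z_i-u_1))=n(1-\varrho)\le0.35 .$$

Since $1-\cos v\ge2v^2/\pi^2$ on $[-\pi,\pi]$, the point $z$ is within $3/2$ of $u_1\mathbf 1$ modulo $2\pi$. If instead $F(z)\ge0.9$, it is within $3/2$ of zero, because $F(z)\le e^{-|z|^2/4}$ on $[-\pi,\pi]^n$. Orthogonal projection onto the line completes the proof.

**(d) Contraction.** *Let $\xi\cdot d=0$ and $|\xi|\le3/2$. Then $F(\xi-ud)$ is negligible when $u$ is at least $\pi/8$ from $2\pi\mathbb Z$. For every $u$,*

$$-\xi\cdot\nabla F(\xi-ud)\ge\tfrac12|\xi|^2F(\xi-ud)-|\xi|\nu .$$

The first claim follows from (b) and $F(\xi)\ge1-|\xi|^2/4\ge7/16$. Together with (a), it gives the inequality for those $u$. For $|u|<\pi/8$, use $\xi\cdot d=0$ to write the left side as

$$F(\xi-ud)\sum_i\xi_i\Big[\tan\frac{\xi_i-ud_i}2-\tan\frac{-ud_i}2\Big],$$

and apply $\tan'\ge1$.

### 2. Separation of the phases

Let $\mathcal B_j$ be the operator corresponding to $P_j$. By (c), $P_j\le1+\tau$ and $\|\mathcal B_j\|\le3$.

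For fixed $z$, we have $\mathbb E_d\,\Gamma(z+\frac\pi2d)\le(\frac12+\frac{\sqrt2}4)^n<0.86^n$. If $j'\ge j+3$, we can apply $(*)$ with $l=\lceil j/2\rceil$. Markov's inequality then shows that, with probability $1-\nu$,

$$\sum_{j'\ge j+3}\iint\Gamma(a-a')\,d\mu_j(a)\,d\mu_{j'}(a')\le0.9^n .$$

Assume this from now on. By (b),

$$\|\mathcal B_j\mathcal B_{j'}\|\ \text{ and }\ \sup_yP_j(y)P_{j'}(y)\ \text{ are negligible for }|j-j'|\ge3.\tag{5}$$

Let $\Sigma$ be the sum of the $\mathcal B_j$ over one residue class modulo 4. Expanding $\Sigma^2$ gives $\|\Sigma\|^2\le3\|\Sigma\|+\nu$, so $\|\Sigma\|\le4$. The four classes use the four quarters of the clock circle, so (c) yields $\|H\|\le1.02\cdot2\cdot4<9$.

Equation (5) also shows that, within each class, $\sum_jP_j(y)\le\max_jP_j(y)+\nu$.

### 3. Reduction to two variables

Let $(x,y)$ satisfy the hypotheses of the lemma, and put $\gamma=|\nabla G(x,y)|$. We may assume $\gamma\le10^{-3}$.

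With $S$ taken along $\mathbf 1$, we have $0.95\le G\le1.02\,S(x)(1+\tau+\nu)$. By (c), $x\equiv s_0\mathbf 1+\xi$ with $\xi\cdot\mathbf 1=0$ and $|\xi|\le3/2$. Write $s_0\equiv k\pi/2+\sigma$ with $|\sigma|\le\pi/4$. This determines $k$ modulo 4.

By (d), $K_j(x)$ is negligible unless $j\equiv k-1$ or $j\equiv k\pmod4$. Since $S\le1$, some $j$ in these two classes has $P_j(y)\ge0.92$. Fix the integer $k$ so that $j\in\{k-1,k\}$. The hypotheses give $0\le k\le2N-1$.

Every index in these classes other than $k-1$ and $k$ differs from $j$ by at least 3. Put

$$G_k=K_{k-1}P_{k-1}+K_kP_k,\qquad P_{-1}=0 .$$

By (5), $G-G_k$ is negligible at $(x,y)$. By (a), so is its gradient.

The measures $\mu_{k-1}$ and $\mu_k$ both lie on the line $c_{t+1}+\mathbb Rd_t$, where $t=\max\{0,\lfloor(k-1)/2\rfloor\}$. By (c), $y\equiv c_{t+1}+u_0d_t+\xi'$ with $\xi'\cdot d_t=0$ and $|\xi'|\le3/2$. Set $\Xi=(\xi,\xi')$. Integrating (d) over both registers gives

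$$-\Xi\cdot\nabla G_k\ge\tfrac12|\Xi|^2G_k-|\Xi|\nu,$$

and hence $|\Xi|\le3\gamma+\nu$. By (a), at the point $(x,y)-\Xi$ we have $G_k\ge0.9$ and $|\nabla G_k|\le55\gamma+\nu$.

Define

$$\Phi(\sigma,u)=G_k\big((k\pi/2+\sigma)\mathbf 1,\;c_{t+1}+ud_t\big).$$

Its partial derivatives have magnitude at most $\sqrt n\,|\nabla G_k|$. The lemma therefore follows from the next claim.

### 4. The two-variable landscape

**Claim.** *If $|\sigma|\le\pi/4$ and $\Phi\ge0.9$, then $\max\{|\partial_\sigma\Phi|,|\partial_u\Phi|\}\ge\tau/25$.*

Put $h(u)=\cos^{2n}(u/2)$ and $\kappa=h/Z$, and define

$$a=\int_{-\pi/2}^0e^{\tau s}\kappa(\sigma-s)\,ds,\qquad b=\int_0^{\pi/2}e^{\tau s}\kappa(\sigma-s)\,ds .$$

Let $P_-$ and $P_+$ be the restrictions of $P_{k-1}$ and $P_k$ to the line. Then $\Phi=\Lambda(aP_-+e^{4\tau}bP_+)$ for a constant $\Lambda\in[0.99,1.02]$. Integration by parts gives

$$\partial_\sigma\Phi=\tau\Phi+\Lambda\kappa(\sigma)\,(e^{4\tau}P_+-P_-)+\nu.\tag{6}$$

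The odd phase restricts to

$$\ell(u)=\tau h(u)+\int_{-3\pi/4}^{3\pi/4}(1-\tau|v|)\,\kappa(u-v)\,dv\le1+\tau .$$

If $k=0$, the claim follows at once from (6).

If $k$ is odd, then $P_-=h(u+\pi/2)$ and $P_+=\ell$. For $u$ within $\pi/8$ of $-\pi/2$, we have $e^{4\tau}\ell\ge e^{4\tau}(1-3\tau)-\nu\ge1-\nu$. Elsewhere $P_-$ is negligible. In both cases (6) gives $\partial_\sigma\Phi\ge\tau\Phi-\nu$.

If $k\ge2$ is even, then $P_-=\ell$ and $P_+=h$. By symmetry, take $u\in[0,\pi]$. In fact $u\le3\pi/4$, since otherwise $\ell\le1/2+\nu$ and $h=\nu$, contradicting $\Phi\ge0.9$.

For $u,v\in[0,\pi]$ we have $\kappa(u-v)\ge\kappa(u+v)$. Differentiating $\ell$ and dropping its nonnegative endpoint contribution to $-\ell'$, we obtain

$$-\frac{\partial_u\Phi}\Lambda\ge(\tau a+b)\frac{nu}2h(u)+\tau a\int_0^{3\pi/4}[\kappa(u-v)-\kappa(u+v)]\,dv.\tag{7}$$

Here we used $-h'=n\tan(u/2)\,h\ge nuh/2$. Two cases remain.

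*Case $u\ge1/\sqrt n$.* Restrict the integral in (7) to $v\in[u-1/(2\sqrt n),u]$. There $h(u-v)\ge15/16$ and $h(u+v)\le e^{-9/16}$, so the integral is at least

$$\frac{15/16-e^{-9/16}}{4\sqrt\pi}>\frac1{20}.$$

Thus $-\partial_u\Phi\ge\Lambda(\tau a/20+bh/2)\ge\tau\Phi/21\ge\tau/25$.

*Case $u<1/\sqrt n$.* Now $h\ge1-nu^2/4\ge3/4$ and $\ell-e^{4\tau}h\le(1+\tau)nu^2/4$. If $\kappa(\sigma)nu^2\le\tau$, then (6) gives $\partial_\sigma\Phi\ge\tau/2$.

Suppose instead that $\kappa(\sigma)nu^2>\tau$. Since $|(\log\kappa)'|\le n$ on $[-\pi/2,\pi/2]$, integrating over $s\in[0,1/n]$ gives $b\ge\kappa(\sigma)/(3n)$. Hence $nu\ge\sqrt{\tau/(3b)}$. Also, $\Phi\ge0.9$ implies $a+b\ge0.8$, so

$$\tau a+b\ge\max\{0.8\tau,b\}\ge\sqrt{0.8\,\tau b}.$$

Equation (7) now gives $-\partial_u\Phi\ge0.99\cdot\frac38\sqrt{0.8/3}\;\tau>\tau/6$. This proves the claim and Lemma 2. ∎
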